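\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\MS}{\ensuremath{\overline{\rm MS}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\mathop{\rm tr}}

\title{\bf On the Small-$x$ Resummation of Polarized Singlet, Non--Singlet
and Valence Structure Functions in the \MS\ Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The leading small-$x$ terms of the polarized singlet splitting functions, and
of the coefficient functions for $g_1$ and $F_3^{\nu+\bar\nu}$, are determined
to all orders in the \MS\ scheme by continuing the infrared evolution equations
to $4-2\ep$ dimensions. The result reproduces, without free parameters, the two
three--loop splitting functions which the four--dimensional resummation misses.
Explicit predictions are given at four and five loops.
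\end{abstract}

\section{Introduction}

At small momentum fractions $x$, each order in $a_s=\alpha_s/(4\pi)$ adds two
powers of $\ln x$ to the non--singlet and polarized singlet splitting functions
$P$ and coefficient functions $c$. With $N$ the Mellin moment and $t=2a_s/N^2$,
the leading terms are
\begin{align}
P:\quad N\,t^k\,p_k \;&\leftrightarrow\;
  a_s^k\,P^{(k-1)}(x)=a_s^k\,\frac{2^k\,p_k}{(2k-2)!}\,\ln^{2k-2}x\;,
  \label{mP}\\
c:\qquad t^k\,c_k \;&\leftrightarrow\;
  a_s^k\,c^{(k)}(x)=-\,a_s^k\,\frac{2^k\,c_k}{(2k-1)!}\,\ln^{2k-1}x\;.
  \label{mC}
\end{align}
The infrared evolution equations of refs.~\cite{KL,BER} sum such terms in four
dimensions, with a cutoff on the transverse momenta. Their solutions were used
as evolution kernels in refs.~\cite{BVns,BV}, where three--loop \MS\ splitting
functions were predicted from them. These results are surveyed in
ref.~\cite{BRV}.

The cutoff and \MS\ schemes differ by a function of $t$. This factor changes
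the coefficients $c_k$. It drops out of a non--singlet kernel, and those
predictions have been confirmed through four loops~\cite{MVVns,GMSY}. It does
not drop out of a matrix. Indeed, the three--loop polarized splitting functions
$\Delta P_{qg}$ and $\Delta P_{gq}$ differ from the predictions of
ref.~\cite{BV}, which were found to hold for physical evolution kernels
instead~\cite{MVVpol}. To our knowledge the leading terms of the \MS\ matrix
have not been determined at any higher order.

A resummation directly in \MS\ has been obtained in ref.~\cite{DKMV} from an
ansatz for the unfactorized structure functions. For the $x^0$ terms of $g_1$
and $F_3^{\nu+\bar\nu}$ that ansatz fails, except in the non--singlet
large-$N_c$ limit. The \MS\ coefficient functions for these two quantities are
known through three loops~\cite{MVV3,BMSS}, while all--order expressions exist
in the cutoff scheme only~\cite{BER,KKT,Min}.

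Here we derive the transformation between the two schemes to all orders. We
obtain
\begin{itemize}
\item the polarized singlet \MS\ splitting and coefficient functions at every
order, from the algebraic recursion (\ref{rec}), with explicit results through
five and four loops, respectively;
\item a closed formula, eq.~(\ref{closed}), for the \MS\ coefficient functions
of $g_1^{\rm ns}$ and $F_3^{\nu+\bar\nu}$ in full colour, including the
$d^{abc}d_{abc}$ terms.
\end{itemize}
The idea of resumming in $D$ dimensions and factorizing afterwards is taken
from refs.~\cite{CH,Vogt,DKMV}. Infrared evolution equations with a
scale--dependent coupling have been studied, for the running coupling in four
dimensions, in ref.~\cite{EGT}.

Our input is the factorization of the softest parton as given in
refs.~\cite{KL,BER} and, for the valence case, in ref.~\cite{Min}. We do not
rederive it. Its continuation in sect.~2.1 rests on the usual
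double--logarithmic power counting. All later steps are exact identities between
power series in $t$. In the singlet case this input is in conflict, from four
loops on, with another approach~\cite{CKTT,BK}; we return to this in sect.~2.6.
Throughout, the factorization scale is $Q^2$, and both currents couple to the
same quark line.

\section{Resummation of the leading terms in the \MS\ scheme}

\subsection{Infrared evolution equations in $D$ dimensions}

We put $b=2a_s$ and $\rho=\ln(s/\mu^2)$, where $\mu$ is the lower cutoff on all
transverse momenta. In the basis $(\Delta\Sigma,\Delta g)$ the colour matrices
are~\cite{BER,BV}
\begin{equation}
M=\begin{pmatrix}C_F&-n_f\\ 2C_F&4C_A\end{pmatrix},\quad
M_8=\begin{pmatrix}C_F-C_A/2&-n_f/2\\ C_A&2C_A\end{pmatrix},\quad
G=\begin{pmatrix}C_F&0\\ 0&C_A\end{pmatrix}.
\label{mat}
\end{equation}
Let ${\cal A}_0$ and ${\cal A}_8$ be the four--parton amplitudes for
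odd--signature singlet and even--signature octet exchange. We remove their
signature factors and the Born coupling, so that they equal $M$ and $M_8$ at
$\rho=0$. Let $T$ be the row vector of partonic structure functions, with Born
term $e=(1,0)$. The equations of refs.~\cite{KL,BER}, with the matrix ordering
of ref.~\cite{BV}, are
\begin{align}
-\mu^2\partial_{\mu^2}{\cal A}_8&=b\,\big[\,{\cal A}_8*{\cal A}_8
   -C_A\,\rho\,{\cal A}_8\,\big]\;,\nonumber\\
-\mu^2\partial_{\mu^2}{\cal A}_0&=b\,\big[\,{\cal A}_0*{\cal A}_0
   -4\,(1*{\cal A}_8)\,G\,\big]\;,\label{iree}\\
-\mu^2\partial_{\mu^2}T&=b\;T*{\cal A}_0\;.\nonumber
\end{align}
Here $*$ is the convolution in the energy logarithm. The derivative places the
softest loop at $k_T=\mu$, and the explicit factor $b$ belongs to that loop. It
is either a $t$-channel parton pair or a gluon joining two external legs.

We now set $D=4-2\ep$. A pole $1/\ep$ takes the place of a collinear logarithm.
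The terms which determine (\ref{mP}) and (\ref{mC}) are therefore those which
survive the limit
\begin{equation}
N\to0\qquad\mbox{with}\qquad t=b/N^2\quad\mbox{and}\quad\eta=\ep/N
\quad\mbox{fixed}.
\label{lim}
\end{equation}
The double logarithms are integrals of constant colour and spin factors over
the logarithms of the transverse momenta $k_{T,i}^2$ and of the longitudinal
momentum fractions. The regions have size $1/N$ and are bounded by
strong--ordering conditions. Keeping the cutoff, the change of dimension has
three effects.

(i) Numerators and angular integrals change by factors $1+O(\ep)$. The cutoff
leaves no infrared poles to compensate them, so these are relative corrections
of order $N$. This includes the dependence on the prescription for $\gamma_5$.

(ii) Ultraviolet poles renormalize the coupling. The resulting terms
$\beta_0a_s\ln k_T^2$ are also of order $N$.

(iii) Each loop acquires the weight $(k_{T,i}^2)^{-\ep}$. Its exponent is of
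order one in the limit (\ref{lim}), so it has to be kept.

The ordering conditions follow from the propagator denominators, and the
signature phases from the longitudinal integrations at fixed $k_{T,i}$. Neither
depends on $D$. The weight (iii) is a product over loops. When the softest loop
is at $k_T=\mu$, it splits into $(\mu^2)^{-\ep}$ and the weights of the
subamplitudes. The transverse momenta inside a subamplitude are much larger than
$\mu$, so they may be measured relative to its own legs. Hence
eqs.~(\ref{iree}) hold in $D$ dimensions with the single replacement
$b\to b(\mu^2)\propto(\mu^2)^{-\ep}$.

The amplitudes now depend on $\mu$ through both $\rho$ and $b$, and
\[
-\mu^2\partial_{\mu^2}=\partial_\rho+\ep\,\theta\;,\qquad
\theta\equiv b\,\partial_b=t\,\partial_t\;.
\]
We define $f$ and $\phi$ by
$\{Nf,\,N\phi\}=b\int_0^\infty d\rho\,e^{-N\rho}\{{\cal A}_0,\,{\cal A}_8\}$.
The first two equations (\ref{iree}) become
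\begin{align}
\big[1+\eta(\theta-1)\big]\,\phi&=t\,M_8+t\,C_A(1-2\theta)\,\phi+\phi^2\;,
\label{oct}\\
\big[1+\eta(\theta-1)\big]\,f&=t\,(M-4\,\phi\,G)+f^2\;.
\label{sing}
\end{align}
They fix $f=\sum_{k\ge1}t^kf_k(\eta)$ recursively. The coefficients are
rational in $\eta$ and regular at $\eta=0$. A bar will denote the value at
$\eta=0$, and a prime the $\eta$-derivative there. The kernel of
refs.~\cite{BV,BRV} is $N\bar f$.

The third equation is solved in two steps. For $\mu^2\ge Q^2$ the photon
virtuality does not enter the double logarithms, and $T$ depends only on $\rho$
and $b$. Its transform is $e\,h(t,\eta)$ with
\begin{equation}
(1+\eta\,\theta)\,h=1+h\,f\;,\qquad \bar h=(1-\bar f)^{-1}\;.
\label{h}
\end{equation}
At $\mu^2=Q^2$ one has $\rho=\ln(1/x)$. For smaller $\mu$ the moments in $x$
obey $-\mu^2\partial_{\mu^2}T=N\,Tf$, so that
\begin{equation}
T=e\,h(t_Q)\,U(t_Q)\,U(t_\mu)^{-1}\;,\qquad
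-\eta\,\theta\,U=f\,U\;,\qquad U=1+O(t)\;.
\label{U}
\end{equation}
The subscript gives the scale of the coupling. For $\ep\to0$ at fixed $\mu$
this is the solution $e\,(1-\bar f)^{-1}(Q^2/\mu^2)^{N\bar f}$ of
ref.~\cite{BER}. We instead remove the cutoff at fixed $\ep<0$. Then
$t_\mu\to0$, and the unfactorized structure function of dimensional
regularization is
\begin{equation}
\widehat T=e\,h(t,\eta)\,U(t,\eta)\;,\qquad t\equiv t_Q\;.
\label{bare}
\end{equation}

At two loops $\widehat T$ contains the term
$2b^2\,eM_8G/[\ep N(N+\ep)(N+2\ep)]$. Its pole at $N=0$ is not shifted by
$\ep$. The ansatz of ref.~\cite{DKMV} admits only poles at $N=-l\ep$ with
$l\ge1$, which explains why it does not cover the present cases.

\subsection{The octet amplitude}

Eq.~(\ref{oct}) has, for any $\eta$, the solution
\begin{equation}
\phi=\cfrac{t\,M_8}{1-\cfrac{t\,(M_8-C_A)}{1+\eta-
\cfrac{t\,(M_8-2C_A)}{1+2\eta-\dotsb}}}\;\;.
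\label{cf}
\end{equation}
To prove this, note that all coefficients of $\phi$ are polynomials in $M_8$
and commute. In terms of $\Phi=N\phi/b$ and
${\cal D}=\ep\,\partial_b-C_A\partial_N$, eq.~(\ref{oct}) reads
\[
N\Phi+b\,{\cal D}\Phi=M_8+b\,\Phi^2\;.
\]
The expression $\Phi=M_8/(N-b\Psi)$ satisfies this equation if
\[
(N+\ep)\Psi+b\,{\cal D}\Psi=M_8-C_A+b\,\Psi^2\;.
\]
This is the same equation with $N\to N+\ep$ and $M_8\to M_8-C_A$. The power
series solution is unique, so iteration gives (\ref{cf}).

At $\eta=0$ one has the known ratio of parabolic cylinder functions~\cite{KL},
\begin{equation}
\bar\phi=\frac{\nu\,D_{\nu-1}(z)}{z\,D_\nu(z)}\;,\qquad
\nu=M_8/C_A\;,\qquad z=(t\,C_A)^{-1/2}\;.
\label{phi0}
\end{equation}
The first derivative involves no new function:
\begin{equation}
\phi'=\frac{\theta\bar\phi-t\,M_8-2t\,(M_8-C_A)(2\theta\bar\phi-\bar\phi)}
{3\,t\,C_A}\;.
\label{phi1}
\end{equation}
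For the proof put $F=N\bar\phi$, $\,Y=\partial_NF=\bar\phi-2\theta\bar\phi$
and $L=N-2F-b\,C_A\partial_N$. The orders $\eta^0$ and $\eta^1$ of
eq.~(\ref{oct}) are
\[
b\,C_AY=NF-F^2-b\,M_8\;,\qquad L\,\phi'=\tfrac12(F+NY)\;.
\]
The first relation implies $LF=b\,M_8-F^2$ and $LY=-F$. It follows that
\[
L\Big[NF-2b\,M_8-\big(N^2-4b\,(M_8-C_A)\big)Y\Big]=3\,b\,C_A\,(F+NY)\;.
\]
Since $L$ is invertible on power series in $b$, the square bracket equals
$6\,b\,C_A\phi'$. This is eq.~(\ref{phi1}).

\subsection{Mass factorization}

The \MS\ scheme is defined by $\widehat T=\tilde c\,Z$, where $\tilde c$ is
regular at $\ep=0$, $\,Z-1$ consists of pure poles, and $dZ/d\ln Q^2=PZ$. In
the limit (\ref{lim}) the last condition is $-\eta\,\theta Z=p\,Z$, where
$P=Np(t)$ does not depend on $\eta$.

We look for a matrix $R=1+\sum_{k\ge1} t^kR_k(\eta)$, regular at $\eta=0$, with
\begin{equation}
-\eta\,\theta R=f\,R-R\,p\;.
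\label{R}
\end{equation}
At order $t^k$ this reads $-k\eta R_k=X_k-p_k$, with $X_k$ given below in terms
of lower orders. Regularity fixes both unknowns:
\begin{equation}
\boxed{\;
X_k=f_k+\sum_{j=1}^{k-1}\big(f_jR_{k-j}-R_{k-j}\,p_j\big)\;,\qquad
p_k=\bar X_k\;,\qquad
R_k=\frac{\bar X_k-X_k}{k\,\eta}\;.\;}
\label{rec}
\end{equation}
The matrix $Z$ built from this $p$ has the coefficients
$Z_k=-(k\eta)^{-1}\sum_{j=1}^kp_jZ_{k-j}$, which are pure poles. By
eq.~(\ref{R}) the product $RZ$ obeys the equation (\ref{U}) for $U$. Hence
$U=RZ$, and $\tilde c=e\,hR$ is regular. Setting $\eta=0$ we arrive at
\begin{equation}
\boxed{\;P=N\,\bar R^{-1}\bar f\,\bar R\;,\qquad
c=e\,(1-\bar f)^{-1}\bar R\;.\;}
\label{main}
\end{equation}

Although $\widehat T$ is only a row vector, no other matrix $p$ factorizes it.
Suppose that two solutions first differ by $t^k\delta p$. Cancellation of the
simple pole at order $t^k$ requires $e\,\delta p=0$. Cancellation of the double
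pole at order $t^{k+1}$ then requires $eM\,\delta p=0$. The vectors $e$ and
$eM$ are independent for $n_f\ne0$, so $\delta p=0$.

Eqs.~(\ref{rec}) and (\ref{main}) imply the following all--order properties of
the corrections $\delta_k=p_k-\bar f_k$ to the kernels of refs.~\cite{BV,BRV}.

(a) The trace and the determinant of $P$ are those of $N\bar f$. In particular
$\delta_{k,qq}=-\delta_{k,gg}$.

(b) Each $\delta_k$ is a polynomial in $C_A$, $C_F$ and $n_f$ which is
divisible by $C_A-C_F$. Indeed, for $C_F=C_A$ one has $M_8=M/2$ and $G=C_A$, so
that all matrices commute. For $C_F=C_A=n_f$ the supersymmetric relation
$P_{qq}+P_{gq}=P_{qg}+P_{gg}$ of ref.~\cite{BV} holds for $1$ and $M$, and
hence for every function of $M$. It is thus valid for the leading terms in \MS\
at all orders.

(c) The diagonal entries of $\delta_k$ are also divisible by $n_fC_F$, since
$f$ and $R$ are triangular if either factor vanishes.

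(d) For two probes obeying eq.~(\ref{bare}) with Born vectors $(1,0)$ and
$(0,1)$, the physical kernel is
$(\bar h\bar R)P(\bar h\bar R)^{-1}=N\bar f$. This extends the three--loop
observation of ref.~\cite{MVVpol}.

For the explicit results we introduce
\begin{equation}
W_k=-4M_8(M_8-C_A)^{k-1}G\;,\qquad K=M^2+W_1\;,\qquad J=\{M,K\}+W_2\;.
\end{equation}
Eqs.~(\ref{sing}) and (\ref{cf}) give
\begin{gather}
f_1=M\;,\qquad f_2=\frac{K}{1+\eta}\;,\qquad
f_3=\frac{J}{(1+\eta)(1+2\eta)}\;,\nonumber\\
(1+3\eta)\,f_4=\frac{\{M,J\}+2W_3}{(1+\eta)(1+2\eta)}+\frac{K^2}{(1+\eta)^2}
-\frac{C_AW_2}{(1+\eta)^2(1+2\eta)}\;.
\end{gather}
The recursion (\ref{rec}) yields $R_1=0$ and
\begin{gather}
R_2=\frac{K}{2(1+\eta)}\;,\qquad
R_3=\frac{(3+2\eta)\,J}{3(1+\eta)(1+2\eta)}+\frac{[M,K]}{6(1+\eta)}\;,
\nonumber\\
\bar R_4=\tfrac32\{M,J\}+3W_3-\tfrac74C_AW_2+\tfrac{11}8K^2
+\tfrac7{12}[M,J]+\tfrac1{24}[M,[M,K]]\;,
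\label{Rk}
\end{gather}
where we used $X_4=f_4+[M,R_3]-\eta K^2/[2(1+\eta)^2]$ and
$\bar R_4=-X_4'/4$. Therefore $\delta_1=\delta_2=0$ and
\begin{align}
\delta_3&=\tfrac12[M,K]\;,\nonumber\\
\delta_4&=[M,J]+\tfrac16[M,[M,K]]\;,\label{del}\\
\delta_5&=[M,\bar R_4]+\tfrac12[K,J]+\tfrac16[K,[M,K]]-\tfrac14K[M,K]\;.
\nonumber
\end{align}
With $\bar h_0=1$ and $\bar h_k=\sum_{j=1}^k\bar h_{k-j}\bar f_j$ the
coefficient functions are
\begin{gather}
c_1=eM\;,\qquad c_2=e\,(M^2+\tfrac32K)\;,\qquad
c_3=e\,(\bar h_3+\tfrac12MK+\bar R_3)\;,\nonumber\\
c_4=e\,(\bar h_4+\tfrac12\bar h_2K+M\bar R_3+\bar R_4)\;.
\label{ck}
\end{gather}

\subsection{Polarized non--singlet structure functions}

Here the matrices are the numbers $M=G=C_F$ and $M_8=C_F-C_A/2$. The kernel
$P=N\bar f$ is that of refs.~\cite{KL,BVns}. The coefficient function is
\begin{equation}
\boxed{\;
c=S^{-1/2}\exp\left\{-4C_F\int_0^t\frac{d\tau}{S}
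\left[\frac{2\,\theta\bar\phi}{1+S}-\phi'\right]\right\},\qquad
S=\sqrt{1-4\,t\,C_F(1-4\bar\phi)}\;,\;}
\label{closed}
\end{equation}
where the integrand is taken at $t=\tau$, with $\bar\phi$ and $\phi'$ from
eqs.~(\ref{phi0}) and (\ref{phi1}).

To derive this, put $v=C_F(1-4\phi)$. Eq.~(\ref{sing}) gives $\bar f=(1-S)/2$
and
\[
S\,\theta\bar f=\bar f(1-\bar f)+t\,\theta\bar v\;,\qquad
S\,f'=t\,v'+\bar f-\theta\bar f\;.
\]
Eq.~(\ref{R}) reduces to $\theta\ln\bar R=-f'$. By eq.~(\ref{main}),
\[
\theta\ln c=\frac{\theta\bar f}{1-\bar f}-f'
=-\frac12\,\theta\ln S+\frac tS\left[\frac{2\,\theta\bar v}{1+S}-v'\right],
\]
which integrates to (\ref{closed}). The first coefficients are
\begin{align}
c_1^{\rm ns}&=C_F\;,\qquad
c_2^{\rm ns}=3C_AC_F-\tfrac72C_F^2\;,\qquad
c_3^{\rm ns}=-6C_A^2C_F+29C_AC_F^2-\tfrac{53}2C_F^3\;,\nonumber\\
c_4^{\rm ns}&=\tfrac{123}4C_A^3C_F-\tfrac{211}2C_A^2C_F^2
+\tfrac{275}2C_AC_F^3-\tfrac{597}8C_F^4\;.
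\label{cns}
\end{align}
For even signature the octet term is absent. Eq.~(\ref{closed}) then reduces to
$(1-4\,t\,C_F)^{-1/4}$, the leading result of ref.~\cite{DKMV}.

\subsection{Unpolarized valence structure functions}

The structure function $F_3^{\nu+\bar\nu}$ receives additional leading terms
proportional to $d\equiv d^{abc}d_{abc}/N_c$, where $d=40/9$ in QCD.
Minamiguchi~\cite{Min} has traced them to a symmetric octet state of two gluons
and has resummed them in the cutoff scheme. In our normalization his equations
are the non--singlet ones, with $\phi$ replaced by the upper left entry of the
octet solution for
\begin{equation}
M_8^{\rm v}=\begin{pmatrix}C_F-C_A/2&-n_fd/(4C_F)\\ 1&-C_A\end{pmatrix}.
\end{equation}
Only the product of the off--diagonal entries matters.

Sect.~2.2 holds for any matrix $M_8$, and the derivation in sect.~2.4 for any
function $v$. Hence eq.~(\ref{closed}), with the upper left entries of
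$\bar\phi$ and $\phi'$, is also the all--order \MS\ coefficient function of the
total valence distribution. The quantities $W_2$ and $W_3$ increase by $n_fd$
and $n_fd\,(2C_F-4C_A)$, so that
\begin{equation}
c_3^{\rm v}=c_3^{\rm ns}+2\,n_fd\;,\qquad
c_4^{\rm v}=c_4^{\rm ns}+n_fd\,\big(18C_F-\tfrac{91}4C_A\big)\;.
\end{equation}
For QCD this means
\begin{align}
c^{{\rm v}(3)}(x)&=-\big(\tfrac{536}{405}+\tfrac{16}{27}\,n_f\big)\ln^5x\;,
\label{F33}\\
c^{{\rm v}(4)}(x)&=-\big(\tfrac{869}{1701}-\tfrac{118}{189}\,n_f\big)\ln^7x\;.
\label{F34}
\end{align}
Both terms of eq.~(\ref{F33}) agree with the coefficient
$-1.32346-0.59259\,n_f$ of the complete three--loop calculation, eq.~(3.25) of
ref.~\cite{MVV3}. This tests the $\eta$ dependence of both (\ref{oct}) and
(\ref{sing}). Eq.~(\ref{F34}) is a prediction.

\subsection{Polarized singlet structure functions}

In this subsection we abbreviate $A=C_A$, $\,C=C_F$ and $n=n_f$, and write
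\[
X=(x_q,\,x_g;\,x_0)\equiv\begin{pmatrix}x_q&-n\,x_0\\ 2C\,x_0&x_g\end{pmatrix},
\qquad E=\begin{pmatrix}0&n\\ 2C&0\end{pmatrix}.
\]
All products needed follow from
\begin{gather*}
\{X,Y\}=(2x_qy_q-4nCx_0y_0,\;2x_gy_g-4nCx_0y_0;\;x_0\tr Y+y_0\tr X)\;,\\
[X,Y]=\langle X,Y\rangle\,E\;,\qquad
\langle X,Y\rangle=(x_g-x_q)\,y_0-(y_g-y_q)\,x_0\;,\\
[X,E]=(-4nCx_0,\;4nCx_0;\;x_g-x_q)\;,\qquad \{X,E\}=E\,\tr X\;.
\end{gather*}
From eq.~(\ref{mat}) one has $M=(C,4A;1)$ and
\begin{align*}
K&=\big(2AC-3C^2-2nC,\;\;8A^2-2nC;\;\;2A+C\big)\;,\\
W_2&=\big(-3A^2C+8AC^2-4C^3+2nAC,\;\;-8A^3+2nA^2;\;\;-A^2-2AC\big)\;,\\
J&=\big(-3A^2C+12AC^2-10C^3-n(6AC+8C^2),\\
 &\qquad 56A^3+n(2A^2-24AC-4C^2);\;\;15A^2+6AC-2C^2-4nC\big)\;,\\
W_3&=\big(\tfrac92A^3C-15A^2C^2+14AC^3-4C^4-2nAC(A-2C),\\
 &\qquad -8A^4+nA^2(3A+2C);\;\;-\tfrac52A^3+2A^2C-2AC^2+nA^2\big)\;.
\end{align*}
The commutators in eq.~(\ref{del}) are given by
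\begin{align*}
\langle M,K\rangle&=4C\,(A-C)\;,\\
\langle M,J\rangle&=2(A-C)(2A^2+5AC+4C^2-nA)\;,\\
\langle M,W_2\rangle&=2(A-C)(2A^2-3AC+2C^2-nA)\;,\\
\langle M,W_3\rangle&=(A-C)\big[-2A^3+13A^2C-12AC^2+4C^3+nA(A-4C)\big]\;,\\
\langle K,J\rangle&=(A-C)\big[8A^3-36A^2C+2AC^2+16C^3-n(4A^2+2AC-16C^2)\big]\;,
\end{align*}
together with $\langle M,\{M,J\}\rangle=\langle M,J\rangle\tr M$ and
$\langle M,K^2\rangle=\langle M,K\rangle\tr K$.

At three loops $p_3=J+2C(A-C)E$. The diagonal entries are those of
ref.~\cite{BV}, while
\begin{align}
\Delta P^{(2)}_{qg}&=\big(-5nA^2-\tfrac43nAC+\tfrac43n^2C\big)\ln^4x\;,
\nonumber\\
\Delta P^{(2)}_{gq}&=\big(10A^2C+\tfrac{16}3AC^2-\tfrac83C^3
-\tfrac83nC^2\big)\ln^4x\;.
\label{three}
\end{align}
These expressions agree in every colour factor with the complete \MS\
calculation of ref.~\cite{MVVpol}. The difference between that calculation and
the prediction of refs.~\cite{BV,BRV} is thus the commutator $\frac12[M,K]$.

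At four loops all four entries are corrected:
\begin{align}
\delta_{4,qq}&=-\delta_{4,gg}=-\tfrac83\,nC^2(A-C)\;,\nonumber\\
\delta_{4,qg}&=\tfrac23\,n(A-C)(6A^2+11AC+13C^2-3nA)\;,\label{d4}\\
\delta_{4,gq}&=\tfrac43\,C(A-C)(6A^2+19AC+11C^2-3nA)\;.\nonumber
\end{align}
The matrix $\bar f_4=\{M,J\}+K^2+2W_3-AW_2$ reproduces eq.~(15) of
ref.~\cite{BV}. Adding (\ref{d4}) gives the \MS\ result
$\Delta P^{(3)}=\frac1{45}\,p_4\ln^6x$ with
\begin{align}
p_{4,qq}&=12A^3C-40A^2C^2+44AC^3-19C^4
 -nC\big(74A^2+\tfrac{140}3AC-\tfrac{14}3C^2\big)+20n^2C^2\,,\nonumber\\
p_{4,qg}&=-n\big[124A^3+\tfrac{152}3A^2C+\tfrac23AC^2-\tfrac{19}3C^3
 +n(6A^2-56AC-20C^2)\big]\,,\nonumber\\
p_{4,gq}&=2C\big[132A^3+\tfrac{188}3A^2C-\tfrac{10}3AC^2-\tfrac{67}3C^3
 +n(2A^2-52AC-20C^2)\big]\,,\nonumber\\
p_{4,gg}&=504A^4+n\big(20A^3-288A^2C-\tfrac{184}3AC^2+\tfrac{10}3C^3\big)
 +20n^2C^2\,.
\label{four}
\end{align}
At five loops $\Delta P^{(4)}=\frac1{1260}(\bar f_5+\delta_5)\ln^8x$ with
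\begin{align}
\delta_{5,qq}&=-\delta_{5,gg}
 =-\tfrac23\,nC(A-C)(14A^2+37AC+29C^2-7nA)\;,\nonumber\\
\delta_{5,qg}&=\tfrac16\,n(A-C)\big[34A^3+707A^2C+103AC^2+128C^3\nonumber\\
 &\hspace{3cm}-n(17A^2+103AC+80C^2)\big]\;,\nonumber\\
\delta_{5,gq}&=\tfrac13\,C(A-C)\big[146A^3+975A^2C+253AC^2+78C^3\nonumber\\
 &\hspace{3cm}-n(73A^2+89AC+80C^2)\big]\;.
\label{five}
\end{align}
The size of the corrections is shown in Table~1.

\begin{table}[ht]
\centering
\begin{tabular}{clrrrr}
\hline
loops & scheme & $qq$ & $qg$ & $gq$ & $gg$\\ \hline
3 & cutoff & $-49.53$ & $-178.81$ & $119.21$ & $390.52$\\
  & \MS    & $-49.53$ & $-172.89$ & $123.16$ & $390.52$\\[1mm]
4 & cutoff & $-85.73$ & $-285.95$ & $190.63$ & $631.57$\\
  & \MS    & $-86.44$ & $-277.54$ & $198.11$ & $632.27$\\[1mm]
5 & cutoff & $-76.33$ & $-259.52$ & $173.01$ & $583.15$\\
  & \MS    & $-77.47$ & $-252.97$ & $180.39$ & $584.28$\\ \hline
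\end{tabular}
\caption{Coefficients of $a_s^k\ln^{2k-2}x$ in the $k$-loop polarized singlet
splitting functions for QCD with $n_f=4$. The cutoff values are taken from
Table~1 of ref.~\cite{BV}. The \MS\ values follow by adding $\delta_k$ in the
normalization of eq.~(\ref{mP}).}
\end{table}

For the coefficient functions of $g_1$ we write
$c=(c^{\rm ns}+c^{\rm ps},\,c^{\,g})$. Eq.~(\ref{ck}) gives $c_1^{\rm ps}=0$,
$\,c_1^{\,g}=-n$ and
\begin{align}
c_2^{\rm ps}&=-5nC\;,\qquad c_3^{\rm ps}=-30\,nC(A+C)\;,\nonumber\\
c_4^{\rm ps}&=-nC\big(\tfrac{749}2A^2+252AC-\tfrac74C^2\big)
 +\tfrac{195}2n^2C^2\;,\nonumber\\
c_2^{\,g}&=-n\big(7A+\tfrac52C\big)\;,\qquad
c_3^{\,g}=-n\big(66A^2+\tfrac{73}3AC-\tfrac{23}6C^2-15nC\big)\;,\nonumber\\
c_4^{\,g}&=-n\big[\tfrac{8255}{12}A^3+\tfrac{1561}6A^2C+\tfrac{109}6AC^2
 -\tfrac{429}8C^3+n\big(\tfrac{91}6A^2-\tfrac{1651}6AC
 -\tfrac{195}2C^2\big)\big]\;.
\label{csing}
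\end{align}
The terms through three loops offer a further test against ref.~\cite{BMSS},
which we have not carried out. The four--loop terms are predictions.

The helicity evolution of ref.~\cite{CKTT} leads to $496$ instead of $504$ for
the pure--gluon term of $p_{4,gg}$ at large $N_c$, and to similar small
differences in the other entries~\cite{BK}. We do not decide between the two
approaches. By property (c), the transition to \MS\ cannot remove the
pure--gluon difference. The correction (\ref{d4}) involves the amplitudes only
through three loops, and so is independent of the disputed order.
Eqs.~(\ref{four}) and (\ref{five}) and the four--loop terms of (\ref{csing}) do
rely on ref.~\cite{BER} at that order. The correction (\ref{d4}) has to be
included if the question is to be settled by a four--loop \MS\ calculation of
$\Delta P_{qq}$, $\Delta P_{qg}$ or $\Delta P_{gq}$.

\section{Conclusions}

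The infrared evolution equations extend to dimensional regularization, where
they determine the unfactorized structure functions at double--logarithmic
accuracy. Their mass factorization, eqs.~(\ref{rec}) and (\ref{main}), gives
the leading small-$x$ terms of the \MS\ splitting and coefficient functions to
all orders.

In the polarized singlet case the \MS\ kernel is similar to, but different from,
the kernel of refs.~\cite{BV,BRV}. The difference is proportional to $C_A-C_F$
and accounts exactly for the known three--loop results. The agreement of the
diagonal entries found at that order ends at four loops.

For $g_1^{\rm ns}$ and $F_3^{\nu+\bar\nu}$ the coefficient functions reduce to a
single integral over parabolic cylinder functions. Its expansion agrees with the
three--loop calculation of $F_3$, including the $d^{abc}d_{abc}$ term.

Less singular terms are not addressed here, and they remain necessary for
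quantitative statements at accessible values of $x$~\cite{BRV}. The present
results provide the end--point constraints for constructing and checking the
four-- and five--loop polarized kernels in the scheme in which they will be
computed.

\end{document}
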